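# The Price of Myopia in Cost-Adjusted Active Learning for Continuous-Fidelity Surrogate Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Multi-fidelity computer experiments are often designed by running, at each step, the simulation that removes the most integrated mean squared prediction error (IMSPE) per unit of cost. We determine how much this rule can lose against the cheapest design. Suppose that a run whose discretization error has variance $s$ costs about $s^{-b}$. For arbitrary input kernels, we show that the rule reaches IMSPE $\varepsilon$ at no more than $O(\varepsilon^{-b})$ times the optimal cost of reaching $\varepsilon/36$. When $b<1$, as is common for finite element solvers, this exponent is sharp: there are Matérn models on which the rule loses a factor $\varepsilon^{-b+\eta}$, with $\eta>0$ arbitrarily small. This holds for every lifted Brownian fidelity kernel, every initial design, and rules that look ahead over batches of any fixed size $q$. On the same models, batches of size $q+1$ attain the optimal cost rate, which we identify. We also show that an accurate initial design can permanently prevent the rule from using coarse meshes.

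*Keywords*: Sequential design; Multi-fidelity model; Gaussian process; Convergence rate; Lookahead.

## 1 Introduction

Many simulators let the user trade accuracy for computing time, for example through the mesh size of a finite element method (FEM). Multi-fidelity emulation combines cheap and expensive runs of such a simulator in one Gaussian process (GP) model. Kennedy and O'Hagan (2000) treated a finite ladder of fidelity levels. Tuo, Wu and Yu (2014) made the mesh size a continuous argument, so that the exact solution can be predicted. Boutelet and Sung (2025) generalized their Brownian kernel to a lifted Brownian family, which allows several fidelity parameters and correlated increments.

Given the model, one must decide where to run the simulator and at which fidelity. The standard sequential answer is to maximize the reduction in uncertainty divided by the cost. Versions of this rule appear in Le Gratiet and Cannamela (2015) and He, Tuo and Wu (2017), and Stroh et al. (2022) formulate it as a general principle. Boutelet and Sung (2025) apply it to the IMSPE, optimize it over a continuous range of mesh sizes, and report gains over one-shot designs.

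Existing theory says little about what this rule costs. Bect, Bachoc and Ginsbourger (2019) prove consistency of uncertainty reduction when all runs cost the same. Sung et al. (2024) and Chen and Tuo (2024) derive cost rates for designs whose sample sizes follow a multilevel allocation formula. Guarantees for greedy variance reduction (Bian et al., 2017; Chamon and Ribeiro, 2017; Mussmann, 2026) concern noisy linear models and equal costs. These results do not tell us whether the ratio rule realizes the savings that motivate a multi-fidelity experiment.

This paper makes two contributions. First, we find the worst-case loss of the rule. A run accurate enough for a target IMSPE $\varepsilon$ costs about $\varepsilon^{-b}$ times as much as the cheapest run. We prove that the rule never loses more than this factor, and that for $b<1$ it can lose essentially all of it. The loss occurs in a fixed, correctly specified model in which every new geometry must be meshed again. No tuning of the fidelity kernel or of the initial design removes it.

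Second, we determine what lookahead achieves. For each $q$ we give a model on which maximizing the ratio over batches of $q$ runs is polynomially suboptimal, while batches of $q+1$ runs are optimal up to a constant. Lookahead can therefore repair the rule, but no fixed amount suffices for all models. We also show that the effect of the initial design need not fade as the budget grows.

The closest earlier idea is the *learning trap* of Liang and Mu (2020), in which myopic agents ignore Gaussian sources that are informative only in combination. Their setting has finitely many noisy sources, and a trap slows learning by a constant factor. Here a new trap arises at every resolution, and the convergence rate itself changes. Astudillo et al. (2021) show that expected improvement per unit cost has an unbounded approximation ratio over a sequence of optimization problems. Their policy takes too many cheap evaluations, whereas ours buys accuracy that it does not need.

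Section 2 describes the model and Section 3 states the main results. Section 4 examines particular cases, and Section 5 concludes. Complete proofs are in the Supplementary Materials.

## 2 Continuous-Fidelity Model

### 2.1 GP Surrogate Model

Let $\mathcal X=[0,1]^d$ and $\mathcal T=(0,1]^m$. A *run* $(x,t)\in\mathcal X\times\mathcal T$ returns

$$y(x,t)=\varphi(x)+\delta(x,t),$$

where the exact solution $\varphi$ and the discretization error $\delta$ are independent centered GPs with covariances

$$R_1(x,x')\qquad\text{and}\qquad R_2(x,x')K_\gamma(t,t').$$

We assume that $R_1$ is continuous, that $R_2$ is bounded and Borel measurable, and that all kernels are known.

A *design* $D$ is a finite set of runs. Its IMSPE is

$$I(D)=\int_{\mathcal X}\operatorname{Var}\big(\varphi(x)\mid y(D)\big)\,dx .$$

### 2.2 Fidelity Kernel and Computational Cost

We use the lifted Brownian kernel of Boutelet and Sung (2025), which builds on Plumlee and Apley (2017). For $\gamma\in(0,1)$ and $a_j,l_j>0$, it is

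$$K_\gamma(t,t')=\tfrac12\big(|z(t)|^{2\gamma}+|z(t')|^{2\gamma}-|z(t)-z(t')|^{2\gamma}\big),\qquad z_j(t)=(a_jt_j^{l_j})^{1/(2\gamma)} .$$

Write $s(t)=K_\gamma(t,t)$. By moving a constant into $R_2$, we may assume $s(1,\dots,1)=1$. The case $m=1$, $\gamma=1/2$ is the Brownian kernel $\min(t,t')^l$ of Tuo, Wu and Yu (2014).

A run costs $C(t)=\prod_jt_j^{-\beta_j}\ge1$, where $\beta_j>0$, and the cost $C(D)$ of a design is the sum over its runs. Define

$$b=\sum_{j=1}^m\beta_j/l_j ,\qquad t[r]=(r^{1/l_1},\dots,r^{1/l_m})\quad(0<r\le1).$$

Since $a_jt_j^{l_j}\le s(t)$, there is $c_1>0$ such that

$$s(t[r])=r,\qquad C(t[r])=r^{-b},\qquad C(t)\ge c_1s(t)^{-b}\ \text{ for all }t. \tag{1}$$

Our benchmark is the optimal cost

$$W^*(\varepsilon)=\inf\{C(D):I(D)\le\varepsilon\}.$$

Because $I(D)$ does not depend on the observed outputs, no sequential strategy reaches IMSPE $\varepsilon$ for less.

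Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $R_1$, and let $N(\varepsilon)$ be the least $k\ge0$ with $\sum_{j>k}\mu_j\le\varepsilon$. A design with $k$ runs lowers the covariance operator of $\varphi$ by an operator of rank at most $k$, so $W^*(\varepsilon)\ge N(\varepsilon)$.

### 2.3 Mesh-Specific Discretization Error

Some inputs, such as a load, leave the mesh unchanged. Others alter the geometry and force remeshing, which makes the discretization error jump (Wilke, Kok and Groenwold, 2013). Numerical error of this kind is often modeled as independent noise (Gramacy and Lee, 2012). The following model keeps the distinction between the two kinds of input.

**Model $\mathcal M(q,\nu,d)$.** Let $q\ge1$ and $d\ge2$ be integers and let $\nu>q-1$. Write $x=(u,v)$, with *load* $u\in[0,1]$ and *geometry* $v\in[0,1]^{d-1}$. The kernel $R_1$ is an isotropic Matérn kernel of smoothness $\nu$, and

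$$R_2(x,x')=\mathbf 1\{v=v'\}\sum_{k=0}^{q-1}(uu')^k .$$

On a given mesh, the error is thus a polynomial of degree less than $q$ in the load, and different geometries have independent errors. For $q=1$, each mesh simply has its own offset. Section 4.2 replaces the indicator by a continuous kernel.

## 3 Active Learning

### 3.1 Cost-Adjusted Rules with Lookahead

Start from any finite design $D_0$. Given $D_n$, let $I_n=I(D_n)$, and define the *gain* of a batch $S$ of runs by $G_n(S)=I_n-I(D_n\cup S)$. Put

$$\lambda_n=\sup_{1\le|S|\le q}\frac{G_n(S)}{C(S)} .$$

The supremum need not be attained, so we fix a tolerance $\theta\in(0,1]$. A ***$q$-step rule*** sets $D_{n+1}=D_n\cup S_n$, where $1\le |S_n|\le q$ and

1. $G_n(S_n)/C(S_n)\ge\theta\lambda_n$;
2. no nonempty subset of $S_n$ has a larger ratio.

Exact maximizers satisfy both conditions. The second is vacuous when $q=1$, and it can always be enforced by discarding runs. The criterion of Boutelet and Sung (2025), with known hyperparameters, is the case $q=1$.

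Let $W(\varepsilon)$ be the total cost, including $C(D_0)$, spent when $I_n\le\varepsilon$ first holds. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that may depend on the model, $q$, $\theta$ and $D_0$, but not on $n$ or on the small number $\varepsilon$.

**Theorem 1.** *For all $R_1$, $R_2$, $\gamma$ and $b$, every $q$-step rule satisfies*

$$W(\varepsilon)-C(D_0)\ \lesssim\ \varepsilon^{-b}N(\varepsilon/36)\ \le\ \varepsilon^{-b}\,W^*(\varepsilon/36).$$

*Proof.* See Section S1. ∎

The bound is what one would pay by making every necessary run accurate to variance $\varepsilon$. A multi-fidelity method is meant to do much better than this. We now show that the ratio rule may not.

### 3.2 The Price of Myopia

Define

$$p^*=\max\Big\{\frac d{2\nu},\ b+\frac{d-1}{2\nu+1}\Big\},\qquad p_q=\frac{d-1}{2\nu}\cdot\frac{d+2\nu b}{d+2b(q-1)} .$$

**Theorem 2.** *Let $b<1$. In the model $\mathcal M(q,\nu,d)$, for every $\gamma$, $m$, $\theta$ and initial design:*

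*(a) the optimal cost is $W^*(\varepsilon)\asymp\varepsilon^{-p^*}$;*

*(b) every $(q+1)$-step rule has $W(\varepsilon)\asymp\varepsilon^{-p^*}$;*

*(c) every $q$-step rule has $W(\varepsilon)\gtrsim\varepsilon^{-p_q}$.*

*Proof.* See Sections S2–S4. ∎

**Corollary 1.** *Let $b<1$ and fix $\gamma$, $m$ and $q$. For every $\eta>0$ there are $\nu$ and $d$ such that, in $\mathcal M(q,\nu,d)$, every $q$-step rule satisfies*

$$W(\varepsilon)\gtrsim\varepsilon^{-b+\eta}\,W^*(\varepsilon).$$

*Hence the exponent $b$ in Theorem 1 cannot be lowered for any $q$.*

*Proof.* For fixed $\nu$, we have $p^*=d/(2\nu)$ when $d$ is large, and

$$p_q-\frac d{2\nu}\ \longrightarrow\ b-\frac{1+2b(q-1)}{2\nu}\qquad(d\to\infty).$$

Choose $\nu$ large and then $d$ large. ∎

The mechanism is easiest to see when $q=1$. Let $\sigma_n^2(x)$ be the current posterior variance of $\varphi(x)$. At a new geometry, a run with error variance $s$ is a noisy observation of $\varphi(x)$, and its ratio is proportional to $s^b/(\sigma_n^2(x)+s)$. For $b<1$ this peaks at $s=b\sigma_n^2(x)/(1-b)$. The rule therefore pays for a fine mesh whenever it visits a new geometry, and it must visit many geometries.

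An optimal design avoids this expense. Two coarse runs on the same mesh share their error, so their difference is exact. Accurate runs are needed only for the average of $\varphi$ over the load, which is smoother than $\varphi$ and needs far fewer of them. A one-step rule misses the coarse pair because its first run, taken alone, has almost no value.

The remedy is modest. The proof of Theorem 2(b) uses only single runs and batches of $q+1$ coarsest-mesh runs at one geometry, so the search can be restricted to these.

### 3.3 Role of the Initial Design

For the Brownian kernel we can describe the rule more precisely, for arbitrary input kernels. In this subsection $m=1$, $\gamma=1/2$ and $b=\beta/l<1$. We consider one-step rules whose mesh size maximizes the ratio at the selected input, as it does for any exact maximizer.

**Theorem 3.** *Partition $\mathcal X$ into groups such that $R_2(x,x')=0$ whenever $x$ and $x'$ lie in different groups; a single group is allowed. Suppose that at step $n$ the rule selects $(x,t)$, where $t$ exceeds every mesh size used so far in the group of $x$. Then*

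$$\operatorname{Var}\delta(x,t)\le\frac{b}{(1-\sqrt b)^2}\,\sigma_n^2(x).$$

*Proof.* See Section S5. ∎

The rule moves to a coarser mesh only if that mesh is already about as accurate as the current emulator. How easily its error could be learned plays no role.

**Corollary 2.** *Under the assumptions of this subsection:*

*(a) In $\mathcal M(1,\nu,d)$, from any initial design,*

$$\varepsilon^{-d/(2\nu)-b(1-1/d)}\ \lesssim\ W(\varepsilon)\ \lesssim\ \varepsilon^{-d/(2\nu)-b}.$$

*(b) Let $R_1=R_2$ be an isotropic Matérn kernel of smoothness $\nu$, with $d\ge1$ and $b<d/(2\nu)$. If $D_0$ is a sufficiently dense grid of runs with mesh size $t_0$, then*

$$\liminf_{\varepsilon\to0}\frac{W(\varepsilon)}{W^*(\varepsilon)}\ge c\,t_0^{-\beta},$$

*where $c>0$ does not depend on $t_0$.*

*Proof.* See Section S5. ∎

Part (b) needs no special structure in the error. An accurate pilot study raises the cost of all later work by a factor proportional to the cost of one pilot run. Boutelet and Sung (2025) observed little dependence on the initial design, and all the designs they compared spread runs over several fidelities. Part (b) shows that initial designs without coarse runs can behave very differently.

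## 4 Case Studies

### 4.1 Second-Order Finite Elements

The Poisson example of Boutelet and Sung (2025) uses $l=4$ and $C(t)=t^{-2}$, so $b=1/2$. Table 1 evaluates our bounds for this value of $b$ in $\mathcal M(1,\nu,d)$.

| $\nu$ | $d$ | Optimum and two-step rule | One-step lower bound, any $\gamma$ | One-step lower bound, $\gamma=1/2$ | One-step upper bound |
|---|---|---|---|---|---|
| 3/2 | 2 | 0.75 | – | 0.92 | 1.17 |
| 3/2 | 4 | 1.33 | 1.38 | 1.71 | 1.83 |
| 5/2 | 6 | 1.33 | 1.42 | 1.62 | 1.70 |
| 5/2 | 10 | 2.00 | 2.25 | 2.45 | 2.50 |

**Table 1.** *Rounded exponents $p$ in the cost $\varepsilon^{-p}$, from Theorems 1 and 2 and Corollary 2(a). The dash marks a bound weaker than the optimum.*

Polynomial loss thus occurs with two inputs and a common choice of smoothness.

### 4.2 Continuous Error Kernels

The loss does not depend on the error being discontinuous.

**Corollary 3.** *Let $b<1$. In $\mathcal M(1,\nu,d)$, replace $R_2$ by $k((v-v')/\rho)$, where $\rho>0$ and $k$ is a continuous correlation function that vanishes outside the unit ball. Then, with constants independent of $\rho$ and $k$, every two-step rule has $W(\varepsilon)\lesssim\varepsilon^{-p^*}$. Every one-step rule has $W(\varepsilon)\gtrsim\varepsilon^{-p_1}$ for all small $\varepsilon$ with $\varepsilon^{p_1+1/(2\nu)}\ge\rho$.*

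*Proof.* See Section S5. ∎

When $p_1>p^*$, the loss therefore grows at least to a power of $1/\rho$.

## 5 Conclusion

For $b<1$, the worst-case exponent of the loss from cost-adjusted IMSPE reduction is exactly $b$. This is so for every lifted Brownian kernel and every fixed batch size. The cause is that cheap runs can be valuable together while being nearly worthless separately. The results suggest two precautions: include the coarsest meshes in the initial design, and include groups of coarse runs on a common mesh among the candidates.

Several questions remain open. We have treated the means and covariances as known. Our lower bounds require $b<1$, and they concern rules that run the whole selected batch, rather than only its first element. Finally, the bounds on the one-step exponent in Corollary 2(a) differ by $b/d$, and we have not found its exact value for fixed $d$.

## Supplementary Materials

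Throughout, $\operatorname{Var}_n$ and $\operatorname{Cov}_n$ condition on $y(D_n)$. We write $\bar\sigma_n=\max_x\sigma_n(x)$ and $\bar R=\max\{1,\sup_xR_2(x,x)\}$. The reproducing kernel Hilbert space of $R_1$ is $H$, and $\|\cdot\|_2$ is the norm of $L^2(\mathcal X)$.

For a centered variable $Z$, jointly Gaussian with the model and with $\operatorname{Var}_nZ>0$, put

$$f_Z(x)=\operatorname{Cov}_n(\varphi(x),Z)\big/\sqrt{\operatorname{Var}_nZ}.$$

This is the prior covariance of $\varphi(x)$ with the standardized residual of $Z$. Hence

$$\|f_Z\|_H\le1,\qquad|f_Z(x)|\le\sigma_n(x),\qquad G_n(S)\ge\|f_Z\|_2^2\ \text{ if }y(S)\text{ determines }Z. \tag{2}$$

### S1 Proof of Theorem 1

**Lemma 1.** *Let $A,p>0$. If $\lambda_n\ge I_n^{1+p}/A$ whenever $I_n>\varepsilon$, then $W(\varepsilon)-C(D_0)\lesssim A\varepsilon^{-p}$.*

*Proof.* Consider the steps with $2^k\varepsilon<I_n\le2^{k+1}\varepsilon$. Their gains sum to at most $2^{k+1}\varepsilon$, and each costs at most its gain divided by $\theta\lambda_n$. Together they cost at most $2\theta^{-1}A(2^k\varepsilon)^{-p}$. Sum over $k\ge0$. Every step costs at least one, so the target is reached after finitely many steps. ∎

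The next lemma adapts the averaging argument used in adaptive column sampling (Deshpande et al., 2006; Chen et al., 2025). Here the observed field may differ from the target.

**Lemma 2.** *Let $Q$ be an orthogonal projection on $L^2(\mathcal X)$, let $\psi=Q\varphi$, and let $e=\int\operatorname{Var}_n\psi(x)\,dx>0$. Suppose that jointly Gaussian variables $w(x)$ satisfy*

$$\int\operatorname{Cov}_n(\psi(x),w(x))\,dx\ge e/2,\qquad\int\operatorname{Var}_nw(x)\,dx\le Me .$$

*Suppose also that the prior covariance eigenvalues of $\psi$ after the $k$th sum to at most $e/(16M)$, where $k\ge1$. Then $\|f_{w(x)}\|_2^2\ge e/(16Mk)$ for some $x$.*

*Proof.* Write $\psi=\sum_{j\le k}\langle\psi,g_j\rangle g_j+\zeta$, where the $g_j$ are the leading orthonormal eigenfunctions. Then $\int\operatorname{Var}_n\zeta\le e/(16M)$. By Cauchy–Schwarz, $\zeta$ contributes at most $e/4$ to the first integral.

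Put $F_x=\operatorname{Cov}_n(\varphi(\cdot),w(x))$. By Cauchy–Schwarz and Bessel's inequality,

$$\frac e4\le\int\sum_{j\le k}\langle QF_x,g_j\rangle\,g_j(x)\,dx\le\Big(k\int\|F_x\|_2^2\,dx\Big)^{1/2}.$$

Thus $\int\|F_x\|_2^2\,dx\ge\frac e{16Mk}\int\operatorname{Var}_nw(x)\,dx$. Since $F_x=0$ when $\operatorname{Var}_nw(x)=0$, the claim follows. ∎

*Proof of Theorem 1.* Suppose $I_n>\varepsilon$. Take $r=\min\{1,I_n/(4\bar R)\}$ and $w(x)=y(x,t[r])$. Then $\int\operatorname{Var}_n\delta(x,t[r])\,dx\le I_n/4$. By Cauchy–Schwarz, Lemma 2 applies with $Q$ the identity, $M=9/4$ and $k=N(\varepsilon/36)$.

Some run therefore has gain at least $I_n/(36k)$ and cost $r^{-b}\lesssim I_n^{-b}$. Hence $\lambda_n\gtrsim I_n^{1+b}/N(\varepsilon/36)$, and Lemma 1 completes the proof. ∎

### S2 Properties of the Kernels

In this section $R_1$ is isotropic Matérn and $\tau=\nu+d/2$. We use three standard facts.

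**(F1)** The space $H$ equals the Sobolev space $H^\tau(\mathcal X)$, with equivalent norms (Wendland, 2005).

**(F2)** The singular values of the embedding $H^\tau([0,1]^{d'})\to L^2([0,1]^{d'})$ are of order $j^{-\tau/d'}$ (Edmunds and Triebel, 1996). In particular, $\sum_{j>k}\mu_j\asymp k^{-2\nu/d}$.

**(F3)** If $\|f\|_H\le1$ and $0\le j<\nu$ is an integer, then the Gagliardo–Nirenberg inequalities give

$$\|f\|_2^2\gtrsim\|f\|_\infty^{2+d/\nu},\qquad\|\partial_u^jf\|_\infty\lesssim\|f\|_\infty^{1-j/\nu}.$$

To see (F3), approximate $f$ by polynomials on cubes of side $h\le1$ (Dupont and Scott, 1980). This gives $\|f\|_\infty\lesssim h^{-d/2}\|f\|_2+h^\nu$ and $\|\partial_u^jf\|_\infty\lesssim h^{-j}\|f\|_\infty+h^{\nu-j}$. Take $h$ to be a small multiple of $\|f\|_\infty^{1/\nu}$.

Apart from (1), the proof of Theorem 2 uses only the following property of $K_\gamma$.

**Lemma 3.** *There is $c_2>0$ such that, for all $t_1,\dots,t_k\in\mathcal T$,*

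$$\big(K_\gamma(t_i,t_j)\big)_{i,j}\succeq c_2\min_is(t_i)\;\mathbf 1\mathbf 1^T .$$

*Proof.* Let $z_i=z(t_i)$ and $\varrho=\min_i|z_i|$, so that $\varrho^{2\gamma}=\min_is(t_i)$. For real $\alpha_i$, put $T(\omega)=\sum_i\alpha_i(e^{\mathrm i\omega\cdot z_i}-1)$. The spectral representation of Lévy's fractional Brownian motion reads

$$\sum_{i,j}\alpha_i\alpha_jK_\gamma(t_i,t_j)=c_{\gamma,m}\int_{\mathbb R^m}|T(\omega)|^2|\omega|^{-2\gamma-m}\,d\omega .$$

Fix a smooth function $\chi$, supported in the open unit ball, with $\chi(0)=1$. Fourier inversion gives

$$-\sum_i\alpha_i=\sum_i\alpha_i\big(\chi(z_i/\varrho)-\chi(0)\big)=(2\pi)^{-m}\int\varrho^m\hat\chi(\varrho\omega)\,T(\omega)\,d\omega .$$

Apply Cauchy–Schwarz, noting that $\int\varrho^{2m}|\hat\chi(\varrho\omega)|^2|\omega|^{2\gamma+m}d\omega$ is a constant multiple of $\varrho^{-2\gamma}$. ∎

In $\mathcal M(q,\nu,d)$, consider runs $(u_i,v,t_i)$ at one geometry. Put $\Gamma_{ij}=\sum_{k<q}(u_iu_j)^k$ and $s=\min_is(t_i)$. By Lemma 3 and the Schur product theorem, the covariance matrix $\Sigma$ of their errors satisfies

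$$\Sigma\succeq c_2s\,\Gamma\succeq c_2s\,\mathbf 1\mathbf 1^T. \tag{3}$$

Our lower bounds on prediction error use a simple duality. If $Z$ is uncorrelated with $y(D)$, then Cauchy–Schwarz gives

$$\operatorname{Var}(\varphi(x)\mid y(D))\ge\operatorname{Cov}(\varphi(x),Z)^2/\operatorname{Var}Z. \tag{4}$$

For $f\in H$, let $Z_f$ be the variable in the closed linear span of $\varphi$ with $\operatorname{Cov}(\varphi(\cdot),Z_f)=f$. Its variance is $\|f\|_H^2$.

**Lemma 4.** *For small $\varepsilon$ there is $h\asymp\varepsilon^{1/(2\nu)}$, with $h\ge\varepsilon^{1/(2\nu)}$ and $1/h$ an integer, such that the following holds for every $R_2$. Divide $\mathcal X$ into $h^{-d}$ open cubes of side $h$. Every design with $I(D)\le\varepsilon$ has an input in at least half of the cubes.*

*Proof.* In a cube that contains no input, take a rescaled smooth bump $f$ equal to one on the concentric cube of side $h/2$. By (F1), $\|f\|_H^2\lesssim h^{d-2\tau}=h^{-2\nu}$. The variable $Z_f$ is uncorrelated with the data, so (4) gives posterior variance $\gtrsim h^{2\nu}$ on the smaller cube.

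If more than half of the cubes are empty, then $I(D)\gtrsim h^{2\nu}$. This exceeds $\varepsilon$ when $h$ is a large enough multiple of $\varepsilon^{1/(2\nu)}$. ∎

### S3 Proof of Theorem 2(a) and (b)

**Upper bound.** Let $\Pi$ be the orthogonal projection of $L^2(\mathcal X)$ onto the functions that are polynomials of degree less than $q$ in $u$. Put $\tilde\varphi=\varphi-\Pi\varphi$. Then $I_n=e_1+e_2$, where

$$e_1=\int\operatorname{Var}_n\tilde\varphi(x)\,dx,\qquad e_2=\int\operatorname{Var}_n\Pi\varphi(x)\,dx .$$

We show that $\lambda_n\gtrsim I_n^{1+p^*}$ for a $(q+1)$-step rule.

*Case 1: $e_1\ge I_n/2$.* For $k=1,\dots,q$, choose $u_k\in[\frac{2k-2}{2q},\frac{2k-1}{2q}]$ with $\int\operatorname{Var}_n\tilde\varphi(u_k,v)\,dv\le2qe_1$. Such points exist by averaging. They are separated by at least $1/(2q)$, so their Lagrange basis polynomials $\ell_k$ are bounded by a constant depending only on $q$. Define

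$$w(u,v)=y(u,v,t[1])-\sum_k\ell_k(u)\,y(u_k,v,t[1]).$$

Both $\delta$ and $\Pi\varphi$ are polynomials of degree less than $q$ in $u$, so they cancel:

$$w(u,v)=\tilde\varphi(u,v)-\sum_k\ell_k(u)\,\tilde\varphi(u_k,v).$$

Hence $\int\operatorname{Var}_nw\lesssim e_1$. Since $\tilde\varphi(\cdot,v)$ is orthogonal to each $\ell_k$, we also have $\int\operatorname{Cov}_n(\tilde\varphi(x),w(x))\,dx=e_1$.

The covariance eigenvalues of $\tilde\varphi$ are at most those of $\varphi$. By (F2), Lemma 2 applies with $k\lesssim e_1^{-d/(2\nu)}$. Each $w(x)$ is determined by at most $q+1$ runs of unit cost. Therefore $\lambda_n\gtrsim I_n^{1+d/(2\nu)}$.

*Case 2: $e_2\ge I_n/2$.* The $q$ polynomial coefficients of $\Pi f$ are integrals of $f$ over $u$ against fixed polynomials. They depend boundedly on $f\in H^\tau(\mathcal X)$ as elements of $H^\tau([0,1]^{d-1})$. By (F2), the covariance eigenvalues of $\Pi\varphi$ are $\lesssim j^{-2\tau/(d-1)}$. Their sum after the $k$th is thus $\lesssim k^{-(2\nu+1)/(d-1)}$.

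Take $r=\min\{1,e_2/(4\bar R)\}$ and $w(x)=y(x,t[r])$. Then

$$\int\operatorname{Cov}_n(\Pi\varphi(x),w(x))\,dx\ge e_2/2,\qquad\int\operatorname{Var}_nw(x)\,dx\le2I_n+e_2/2\le5e_2 .$$

Lemma 2 gives a run with gain $\gtrsim e_2^{1+(d-1)/(2\nu+1)}$, and its cost is $\lesssim e_2^{-b}$. Therefore $\lambda_n\gtrsim I_n^{1+b+(d-1)/(2\nu+1)}$.

Since $I_n$ is bounded, both cases give $\lambda_n\gtrsim I_n^{1+p^*}$. By Lemma 1, $W^*(\varepsilon)\le W(\varepsilon)\lesssim\varepsilon^{-p^*}$.

**Lower bound.** Lemma 4 gives $W^*(\varepsilon)\gtrsim\varepsilon^{-d/(2\nu)}$.

For the other exponent, let $D$ have cost $B$ and satisfy $I(D)\le\varepsilon$. Divide the geometry space into cells of side $r$, with $1/r$ an integer. At least half of the cells contain runs of total cost at most $2Br^{d-1}$. Fix such a cell.

Let $f=f(v)$ be a rescaled smooth bump supported in the cell, with $0\le f\le1$ and $f=1$ on the concentric cell of side $r/2$. As a function on $\mathcal X$, it has $\|f\|_H^2\lesssim r^{d-1-2\tau}=r^{-(2\nu+1)}$.

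For each geometry $v$ that $D$ visits in the cell, let $s_v$ be the smallest $s(t)$ used there. By (3), there is a linear combination $Y_v$ of the errors of the runs at $v$ that has covariance one with each of those errors and variance at most $1/(c_2s_v)$. Then

$$Z=Z_f-\sum_vf(v)Y_v$$

is uncorrelated with $y(D)$, and $\operatorname{Cov}(\varphi(\cdot),Z)=f$. Using $b<1$ and (1),

$$\sum_vs_v^{-1}\le\Big(\sum_vs_v^{-b}\Big)^{1/b}\lesssim(Br^{d-1})^{1/b}.$$

Apply (4) in each of these cells and integrate:

$$\varepsilon\ge I(D)\gtrsim\big(r^{-(2\nu+1)}+(Br^{d-1})^{1/b}\big)^{-1}.$$

Take $r^{2\nu+1}$ to be a large constant multiple of $\varepsilon$, up to rounding. Then $(Br^{d-1})^{1/b}\gtrsim1/\varepsilon$, that is, $B\gtrsim\varepsilon^{-b-(d-1)/(2\nu+1)}$. This proves (a) and (b). ∎

### S4 Proof of Theorem 2(c)

We show that the rule reduces the largest posterior variance at a guaranteed rate, and that new geometries become expensive once this variance is small. Put

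$$p=\frac d{2\nu}+b,\qquad b_q=b\Big(1-\frac{q-1}\nu\Big),$$

so that $0<b_q<p$. Let $\eta_k=2^{-k}R_1(x,x)$. *Epoch* $k\ge0$ consists of the steps with $\eta_k/2<\bar\sigma_n^2\le\eta_k$.

**Lemma 5.** *The steps of epoch $k$ have total cost $\lesssim\eta_k^{-p}$.*

*Proof.* Choose $x$ with $\sigma_n(x)=\bar\sigma_n$. Let $r=\min\{1,\bar\sigma_n^2/(4\bar R)\}$ and $Z=y(x,t[r])$. Then $\operatorname{Cov}_n(\varphi(x),Z)\ge\bar\sigma_n^2/2$ and $\operatorname{Var}_nZ\le9\bar\sigma_n^2/4$, so $f_Z(x)\ge\bar\sigma_n/3$.

By (2) and (F3), this run has gain $\gtrsim\bar\sigma_n^{2+d/\nu}$. Its cost is $\lesssim\bar\sigma_n^{-2b}$. Hence $\lambda_n\gtrsim\eta_k^{1+p}$ throughout the epoch. The gains in the epoch sum to at most $\eta_k$, because $I_n\le\bar\sigma_n^2$. Dividing by the lower bound on $\theta\lambda_n$ proves the lemma. ∎

**Lemma 6.** *If the batch chosen by a $q$-step rule in epoch $k$ contains a run at a geometry not visited before, then its cost is $\gtrsim\eta_k^{-b_q}$.*

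*Proof.* Let $S$ be the batch and $v$ the new geometry. Let $A=\{(u_i,v,t_i)\}$ be the runs of $S$ at $v$, and put $S'=S\setminus A$. Let $V$ be the covariance matrix of $\Phi=(\varphi(u_i,v))_i$ given $y(D_n\cup S')$. Define $\Gamma$, $\Sigma$ and $s$ for $A$ as in (3).

*Step 1: there is a constant $c_3$ such that*

$$V\preceq\kappa\Gamma,\qquad\text{where }\ \kappa=c_3\,\eta_k^{1-(q-1)/\nu}. \tag{5}$$

Fix a vector $\alpha$ with $\alpha^TV\alpha>0$. Form $f=f_Z$ for $Z=\alpha^T\Phi$, conditioning on $D_n\cup S'$. Then $\|f\|_H\le1$, $\|f\|_\infty\le\bar\sigma_n$, and $\sum_i\alpha_if(u_i,v)=(\alpha^TV\alpha)^{1/2}$.

Interpolate $f(\cdot,v)$ at the distinct values among the $u_i$. There are at most $q$ of them, so the interpolant has the form $\sum_{j<q}\pi_ju^j$. Divided differences are bounded by the corresponding derivatives. Newton's formula and (F3) therefore give, uniformly in the nodes,

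$$|\pi|\lesssim\max_{j<q}\|\partial_u^jf\|_\infty\lesssim\bar\sigma_n^{1-(q-1)/\nu}.$$

Finally,

$$(\alpha^TV\alpha)^{1/2}=\sum_{j<q}\pi_j\sum_i\alpha_iu_i^j\le|\pi|\,(\alpha^T\Gamma\alpha)^{1/2},$$

which proves (5).

It remains to show $C(S)\gtrsim\kappa^{-b}$. This is immediate if $\kappa>1$ or $C(S)\ge\kappa^{-b}$, so assume that neither holds.

*Step 2: comparison with runs at fidelity $t[\kappa]$.* Given $y(D_n\cup S')$, let $g(\Lambda)$ be the further reduction in IMSPE from observing $\Phi$ plus independent Gaussian noise with covariance $\Lambda$. If $\xi(x)$ is the conditional covariance vector of $\Phi$ with $\varphi(x)$, then

$$g(\Lambda)=\int\sup_\alpha\frac{(\alpha^T\xi(x))^2}{\alpha^T(V+\Lambda)\alpha}\,dx,$$

with $0/0=0$. Since $v$ is new, the errors at $v$ are independent of $\varphi$ and of $y(D_n\cup S')$. Thus $g(\Sigma)=G_n(S)-G_n(S')$. By (3) and (5),

$$V+\Sigma\succeq c_2s\Gamma\succeq\frac{c_2s}{2\kappa}(V+\kappa\Gamma),\qquad\text{so}\qquad g(\Sigma)\le\frac{2\kappa}{c_2s}\,g(\kappa\Gamma). \tag{6}$$

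Replace every $t_i$ in $A$ by $t[\kappa]$. The resulting batch has at most $q$ runs, costs at most $(q+1)\kappa^{-b}$, and has gain at least $g(\kappa\Gamma)$. By the definition of $\lambda_n$,

$$g(\kappa\Gamma)\le(q+1)\lambda_n\kappa^{-b}. \tag{7}$$

*Step 3: conclusion.* Let $\lambda=G_n(S)/C(S)\ge\theta\lambda_n$. The second condition on the rule gives $G_n(S')\le\lambda C(S')$. Hence, by (1),

$$g(\Sigma)\ge\lambda C(A)\ge\theta\lambda_nc_1s^{-b}. \tag{8}$$

We have $\lambda_n>0$ by the proof of Lemma 5. Combining (6)–(8) gives

$$(s/\kappa)^{1-b}\le\frac{2(q+1)}{\theta c_1c_2}.$$

Since $b<1$, this means $s\lesssim\kappa$. Therefore $C(S)\ge c_1s^{-b}\gtrsim\kappa^{-b}$. ∎

*Proof of Theorem 2(c).* Write $W=W(\varepsilon)$, and let $L$ be the number of geometries visited when the target is reached. By Lemma 5, the cost spent in epoch $k$ up to that time is $\lesssim\min\{W,\eta_k^{-p}\}$. Each batch adds at most $q$ geometries, so Lemma 6 gives

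$$L\ \lesssim\ 1+\sum_{k\ge0}\min\{W,\eta_k^{-p}\}\,\eta_k^{b_q}\ \lesssim\ W^{1-b_q/p}. \tag{9}$$

For the last step, split the sum at $\eta_k=W^{-1/p}$; both parts are geometric.

The runs at one geometry meet at most $1/h$ of the cubes in Lemma 4. Hence $L\ge h^{-(d-1)}/2\gtrsim\varepsilon^{-(d-1)/(2\nu)}$. Since

$$1-\frac{b_q}p=\frac{d+2b(q-1)}{d+2\nu b},$$

inequality (9) yields $W\gtrsim\varepsilon^{-p_q}$. ∎

### S5 Proofs of Theorem 3 and Corollaries 2 and 3

*Proof of Theorem 3.* Index the fidelity by $r=t^l$. Let $s$ be the selected value, and let $s'<s$ be the largest value used so far in the group of $x$, with $s'=0$ if there is none. Put $R=R_2(x,x)$.

For $s'<r\le s$, the increment $\delta(x,t[s])-\delta(x,t[r])$ has variance $(s-r)R$. It is independent of $\varphi$, of the data, and of $\delta(x,t[r])$. Consequently $\operatorname{Cov}_n(\varphi(\cdot),y(x,t[r]))$ does not depend on $r$ in this range, and

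$$\operatorname{Var}_ny(x,t[r])=U-(s-r)R,\qquad U=\operatorname{Var}_ny(x,t[s]).$$

The ratio is therefore a positive constant times $r^b/(U-(s-r)R)$. It is maximal at $r=s$, so its left logarithmic derivative there is nonnegative. This gives $sR\le bU$.

Since $U\le(\sigma_n(x)+\sqrt{sR})^2$, we obtain $(1-\sqrt b)\sqrt{sR}\le\sqrt b\,\sigma_n(x)$. Finally, $sR$ is the prior variance of the error of the selected run. ∎

*Proof of Corollary 2(a).* The upper bound follows from Theorem 1 and (F2). For the lower bound, apply Theorem 3 with the geometries as groups.

For $0<\eta\le1$, call a geometry *coarse* if it ever receives a run with $s(t)>\eta$. Unless the geometry appears in $D_0$, its first such run occurs at a step with $\bar\sigma_n^2\ge c\eta$, for a constant $c>0$. Since $\bar\sigma_n$ is nonincreasing, the geometry was also first visited at a step with $\bar\sigma_n^2\ge c\eta$. By Lemmas 5 and 6, the number of coarse geometries is

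$$\lesssim1+\sum_{k:\ \eta_k\ge c\eta}\eta_k^{-p+b}\lesssim\eta^{-d/(2\nu)} .$$

Take $h$ from Lemma 4, and let $\eta$ be a large constant multiple of $\varepsilon^{(d-1)/d}$. Then there are at most $h^{-(d-1)}/4$ coarse geometries, and their runs meet at most a quarter of the cubes. When the IMSPE reaches $\varepsilon$, at least another quarter of the cubes must contain a run with $s(t)\le\eta$. Thus

$$W(\varepsilon)\ge\tfrac14h^{-d}\eta^{-b}\gtrsim\varepsilon^{-d/(2\nu)-b(1-1/d)}.\qquad∎$$

*Proof of Corollary 2(b).* Predicting $\varphi(x)$ by the nearest output shows that $\bar\sigma_0^2\le2t_0^lR_1(x,x)$ when the grid is dense enough. Apply Theorem 3 with a single group. By induction, every run has

$$t^l\le\max\{1,\,2b(1-\sqrt b)^{-2}\}\,t_0^l .$$

Lemma 4 now gives $W(\varepsilon)\ge c'\,t_0^{-\beta}\varepsilon^{-d/(2\nu)}$, with $c'$ independent of $t_0$.

It remains to check that $W^*(\varepsilon)\lesssim\varepsilon^{-d/(2\nu)}$. We use the usual multilevel construction (see Chen and Tuo, 2024). Let $s_j=2^{-j}$, $y_j=y(\cdot,t[s_j])$ and $J=\lceil\log_2(1/\varepsilon)\rceil$. Then

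$$\varphi=y_0+\sum_{j=1}^J(y_j-y_{j-1})-\delta(\cdot,t[s_J]).$$

The field $y_0$ has covariance $2R_1$, and $y_j-y_{j-1}$ has covariance $s_jR_1$. Kriging a field with covariance $R_1$ from a grid of order $n$ points has IMSPE $\lesssim n^{-2\nu/d}$ (Ritter, 2000).

Choose $\alpha\in(2\nu b/d,1)$, and predict the $j$th term from a grid of order $n_j=\lceil(s_j^\alpha/\varepsilon)^{d/(2\nu)}\rceil$ points. The total root mean squared error is

$$\lesssim\sqrt\varepsilon\,\Big(1+\sum_js_j^{(1-\alpha)/2}\Big)\lesssim\sqrt\varepsilon .$$

The cost is $\lesssim\sum_js_j^{-b}n_j\lesssim\varepsilon^{-b}+\varepsilon^{-d/(2\nu)}\lesssim\varepsilon^{-d/(2\nu)}$. Rescaling $\varepsilon$ by a constant completes the proof. ∎

*Proof of Corollary 3.* The upper bound in Section S3 uses only that $\delta$ is constant in $u$ and that $\bar R=1$. It therefore applies unchanged, as do Lemmas 4 and 5.

Call a run *new* if its geometry is more than $\rho$ away from all earlier geometries. The errors at such a geometry are independent of $\varphi$ and of the data, so Lemma 6 holds for new runs. As in (9), the number $L$ of runs that are initial or new satisfies $L\lesssim W^{1-b/p}$.

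If $W>\varepsilon^{-p_1}$, there is nothing to prove. Otherwise there are at most $\varepsilon^{-p_1}$ runs. Every geometry is then within distance $\varepsilon^{-p_1}\rho\le\varepsilon^{1/(2\nu)}\le h$ of the geometry of an initial or new run. The design thus meets at most $3^{d-1}L/h$ of the cubes in Lemma 4. Hence $L\gtrsim\varepsilon^{-(d-1)/(2\nu)}$, and so $W\gtrsim\varepsilon^{-p_1}$. ∎
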